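# The honeycomb is the fastest flat froth for a random walk

Claude

*Autonomous unpublished manuscript*

PACS: 05.40.-a, 66.30.-h, 61.43.-j

**Abstract.** Random walks are considered on statistically homogeneous cellular networks in flat space, with no mean-field approximation. In two dimensions the mean square displacement, measured in topological distance, grows as $\kappa t$, and we prove that $\kappa\le 2/3+\sqrt3/\pi$. Only the honeycomb has this value. Every other froth falls short by at least a fixed multiple of the mean deviation of the number of sides from six. A lower bound on $\kappa$ is given in terms of the growth of the layers. In three dimensions the supremum of $\kappa$ is $1+4/\pi$, and no froth attains it.

---

A froth divides $d$-dimensional space into cells, with $d+1$ cells meeting at each vertex, so that its dual is a triangulation. Foams, grain structures and epithelia are of this kind. The basic model of transport in such a medium is a walker who jumps from cell to neighbouring cell. The natural measure of displacement is the topological distance $r$, the least number of interfaces separating the walker from the starting cell.

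Aste [1] studied this walk by treating all cells at the same distance from the start as equivalent. For flat froths he obtained

$$\langle r^2\rangle\sim\tfrac43\,t\quad(d=2),\qquad \langle r^2\rangle\sim\frac{3(f-6)}{f}\,t\quad(d=3),\tag{1}$$

where $f$ is the mean number of faces. Defects of the layering contribute a further factor, below one for typical planar froths, and he concluded that disorder slows the diffusion at long times. The approximation is too coarse to establish this. The exact coefficient for the honeycomb is $1.218$, not $4/3$. For disordered froths, the defect parameters quoted in [1] give values from $1.20$ to $1.29$, most of them above the true honeycomb value.

Rigorous work has shown that the position of the walker converges to a Brownian motion in reversible environments [2], on periodic graphs [3] and on random Delaunay triangulations [4]. The covariance is known only implicitly. In topological distance, Ding, Lee and Peres [5] proved $\langle r^2\rangle\le ct$ for the stationary walk on any finite planar graph, with an unspecified universal constant $c$. Diffusive bounds along a sequence of times hold on stationary graphs of polynomial growth [6], and the displacement exponent is $1/2$ on random layered triangulations [7]. None of these results gives the best constant or compares a disordered froth with the ordered one.

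The aim of this paper is to find the best constant in two and three dimensions, and to prove that in the plane topological disorder always slows the walk.

---

We describe a froth by its dual, a locally finite triangulation of $\mathbb R^d$ by straight simplices, with $d\ge2$. Its vertices are the cells. We write $x\sim y$ for neighbouring cells, $e(x)$ for the number of neighbours of $x$, and $j(x,y)$ for the graph distance.

A random froth, with expectation $\mathsf E$, is called *homogeneous* if its law is invariant and ergodic under a lattice of translations, which we may take to be $\mathbb Z^d$, and if

$$\mathsf E N_0<\infty,\qquad \mathsf E\sum_{x\in Q}\sum_{y\sim x}|y-x|^2<\infty .\tag{2}$$

Here $Q=[0,1)^d$, and $N_z$ is the number of simplices meeting $z+[0,1]^d$. Periodic froths and the Poisson–Voronoi froth are examples. We assume no isotropy, no independence and no bound on $e(x)$.

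Unless stated otherwise, functions of cells or edges may depend on the froth, and are unchanged when the froth and their arguments are translated together by a lattice vector. The average over directed edges is

$$\langle F\rangle=\mathsf E\sum_{x\in Q}\sum_{y\sim x}F(x,y)\Big/\mathsf E\sum_{x\in Q}e(x).\tag{3}$$

Summing over lattice translations shows that it does not matter which vertex of an edge or triangle is required to lie in $Q$. This is the mass transport principle.

The walker starts at a cell $X_0\in Q$, the pair (froth, cell) being weighted by $e(X_0)$, and jumps at each step to a uniformly chosen neighbour. The froth seen from the walker, modulo $\mathbb Z^d$, is then a stationary, reversible and ergodic process. Brackets also denote its averages. Put $r_t=j(X_0,X_t)$.

Two structural parameters enter in $2d$. The first is the topological disorder $\mu$, the mean of $|e(x)-6|$ per cell. The second is

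$$C=\liminf_{R\to\infty}2\langle V(R)\rangle/R^2,$$

where $V(R)$ counts the cells within distance $R$ of $X_0$. If layer $j$ holds on average $K(j)\sim Cj$ cells, then $C$ is the slope used in [1].

**Theorem.** *On a homogeneous froth, $r_t/\sqrt t$ converges in law. Let $\kappa$ be the second moment of the limit. If $d=2$, or if the froth is periodic, then $\langle r_t^2\rangle/t\to\kappa$. In two dimensions*

$$\frac{4\pi}{\sqrt3\,C}\;\le\;\kappa\;\le\;\kappa_6-\frac{\mu}{3000},\qquad \kappa_6=\frac23+\frac{\sqrt3}{\pi}=1.21799\ldots,\tag{4}$$

*and $\kappa=\kappa_6$ if and only if the froth is topologically the honeycomb. In every dimension*

$$\kappa<1+\frac2\pi(d-1).\tag{5}$$

*For $d=3$ the supremum of $\kappa$ over periodic froths equals $1+4/\pi$.*

The convergence statements follow from standard methods, and we derive them first. The main new results are the upper bounds and their sharpness.

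---

At large scales the topological distance becomes a seminorm. For $z\in\mathbb Z^d$, let $v_z$ be a vertex of a simplex containing $z$, chosen by a translation-invariant rule. Let $z_0,\dots,z_k$ be a lattice path, and let $x,y$ be vertices of simplices meeting the unit cubes at $z_0$ and $z_k$. The simplices meeting the cubes of the path form a connected set, so

$$j(x,y)\le N_{z_0}+\dots+N_{z_k}.\tag{6}$$

By Kingman's subadditive ergodic theorem [8], $j(v_0,v_{kz})/k$ converges almost surely and in $L^1$. Moving both endpoints by a fixed lattice vector changes the distance by $o(k)$ in probability. The limit is therefore a constant $\|z\|$, which extends to a seminorm on $\mathbb R^d$. Moreover

$$\mathsf E\,\big|j(v_0,v_z)-\|z\|\big|=o(|z|).\tag{7}$$

To see this, fix an integer $q$ and write $z=kw+z'$, with $k=\lceil|z|_\infty/q\rceil$, $|w|_\infty\le q$ and $|z'|_\infty\le k$. Only finitely many $w$ occur, and by (6) the remainder $z'$ costs $O(|z|/q)$. Then let $q\to\infty$.

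We need a version of (7) with random endpoints. Let $Y_0\in Q,Y_1,\dots$ be random cells, and let $[Y_t]$ be the integer part of $Y_t$. Suppose that the froth translated by $-[Y_t]$ has the same law for all $t$, and that this law is absolutely continuous with respect to the original one. If $R_t\to\infty$ and $Y_t/R_t$ is tight, then

$$\big(j(Y_0,Y_t)-\|Y_t\|\big)/R_t\to0\quad\text{in probability}.\tag{8}$$

For the proof put $\varepsilon(z,w)=|j(v_z,v_w)-\|w-z\||$, and let $A_m(z)$ be its mean over $|w-z|_\infty\le m$. By (7), $A_m(0)/m\to0$ in probability, under the original law and hence under the new one. The triangle inequality gives

$$\varepsilon(0,z)\le\varepsilon(0,w)+\varepsilon(z,w)+2\|w-z\|.$$

Averaging over $w$, we get, for $|z|_\infty\le Lm$ and a deterministic constant $c$,

$$\varepsilon(0,z)\le(L+1)^dA_{(L+1)m}(0)+A_m(z)+cm .$$

Take $z=[Y_t]$, $m=\lceil\gamma R_t\rceil$ and $L$ a large integer. The first two terms are $o(R_t)$ in probability, the second because it has the law of $A_m(0)$. Since $\gamma>0$ is arbitrary and $j(Y_t,v_{[Y_t]})\le N_{[Y_t]}$ is tight, (8) follows.

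---

The seminorm can be bounded by means of currents. Put $\delta(x,y)=y-x$. A *current* is a square-integrable function $\theta(x,y)=-\theta(y,x)$ on edges, with $\sum_{y\sim x}\theta(x,y)=0$ at every cell. Every current satisfies

$$\big\|\langle\theta\,\delta\rangle\big\|\le\langle|\theta|\rangle .\tag{9}$$

For periodic graphs this is the familiar description of the stable norm by flows; see for instance [9].

To prove it, assume $\theta\ne0$, let $\theta^+$ be its positive part, and put

$$s(x)=\sum_y\theta^+(x,y)=\sum_y\theta^+(y,x).$$

Start a chain at $Y_0\in Q$ with weight $s(Y_0)$, and let it jump from $x$ to $y$ with probability $\theta^+(x,y)/s(x)$. By mass transport this chain is stationary. Birkhoff's theorem gives $Y_t/t\to W$, where $W$ has mean

$$\langle\theta^+\delta\rangle/\langle\theta^+\rangle=\langle\theta\delta\rangle/\langle|\theta|\rangle .$$

Since $j(Y_0,Y_t)\le t$, Eq. (8) with $R_t=t$ gives $\|W\|\le1$ almost surely. Convexity now yields (9).

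---

The currents that govern the walk come from the harmonic deformation of the froth [2–4]. Let $\mathcal G$ be the $L^2$ closure of the gradients $\nabla\varphi(x,y)=\varphi(y)-\varphi(x)$ of bounded functions. Write $\delta=\eta+\chi$, where the components of $\chi$ lie in $\mathcal G$ and those of $\eta$ are orthogonal to $\mathcal G$.

Orthogonality means that each component of $\eta$ is a current. Like $\delta$ and $\chi$, the field $\eta$ sums to zero around every triangle. The diffusion matrix is

$$D=\langle\eta\eta^{\mathsf T}\rangle=\langle\delta\eta^{\mathsf T}\rangle,\qquad u\cdot Du=\inf_\varphi\big\langle(u\cdot\delta-\nabla\varphi)^2\big\rangle .\tag{10}$$

For an antisymmetric edge function $\alpha$, let $\bar\alpha(x)$ be the mean of $\alpha(x,y)$ over $y\sim x$. We use the forward–backward decomposition of Lyons and Zheng [10]:

$$\sum_{s<t}\alpha(X_s,X_{s+1})=\tfrac12\big(M_t-M_t'+\bar\alpha(X_0)-\bar\alpha(X_t)\big).\tag{11}$$

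Here $M_t$ is the sum of the terms $\alpha(X_s,X_{s+1})-\bar\alpha(X_s)$, and $M_t'$ is the sum of the terms $\alpha(X_{s+1},X_s)-\bar\alpha(X_{s+1})$. They are martingales for the walk and for its time reversal respectively. Hence the left side has $L^2$ norm at most $(\sqrt t+1)\langle|\alpha|^2\rangle^{1/2}$.

Applying this to $\chi-\nabla\varphi$, with $\nabla\varphi$ close to $\chi$, shows that the sum of $\chi$ along the walk is $o(\sqrt t)$ in $L^2$. The sum of $\eta$ is a martingale with stationary ergodic increments. Thus $X_t/\sqrt t$ converges in law, with its second moment, to $D^{1/2}g$, where $g$ is a standard Gaussian vector. By (8),

$$r_t/\sqrt t\Rightarrow\|D^{1/2}g\|,\qquad\kappa=\mathbb E\|D^{1/2}g\|^2 .\tag{12}$$

By Jensen's inequality, this expression increases with the matrix $D$.

To obtain $\langle r_t^2\rangle/t\to\kappa$ we need uniform integrability. In a periodic froth it follows from (6), since $r_t\le c(1+|X_t-X_0|)$.

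In $2d$ we argue as in [5, 11]. Rao's theorem [12] provides a universal $c_0>0$ with the following property. For every finite connected planar graph and every $\tau>0$, there is a 1-Lipschitz map $\Phi$ into Hilbert space such that $|\Phi(x)-\Phi(y)|\ge c_0\tau$ whenever $j(x,y)\ge\tau$.

Apply (11) to $\alpha=\nabla\Phi$, for the stationary walk on such a graph. A Hilbert-valued martingale with $t$ increments bounded by $2$ exceeds $a$ in norm with probability at most $2e^{-a^2/8t}$ [13]. Therefore

$$\Pr(r_t\ge\tau)\le c_1e^{-c_2\tau^2/t},$$

with universal constants. Use this on the components of the subgraph induced on $[0,L)^2$, where distances are no shorter than in the froth. For fixed $t$, the cells whose $(t+1)$-neighbourhood leaves the box have expected weight $o(L^2)$. Letting $L\to\infty$ gives the same tail bound for the froth, as required.

---

Consider now $d=2$. Each directed edge $xy$ has a triangle $xyz$ on its left. Subscripts $1,2,3$, taken modulo 3, denote the values of an edge function on $xy$, $yz$ and $zx$. By mass transport, averages are unchanged by a cyclic shift of the subscripts.

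Let $n$ be the mean number of cells per unit area. Counting angles shows that there are $2n$ triangles per unit area. Hence the mean of $e(x)$ is $6$, and the mean doubled area of a triangle is $\langle\delta_1\wedge\delta_2\rangle=1/n$.

The harmonic deformation preserves this mean area. Indeed, if $\alpha=\nabla\varphi$ and $\beta$ sums to zero around triangles, then

$$\langle\alpha_1\beta_2-\alpha_2\beta_1\rangle=-3\langle\varphi(x)\beta(y,z)\rangle=0,$$

because the edges opposite to $x$ form a closed loop. By continuity the left side vanishes for all $\alpha\in\mathcal G$. So $\langle\eta_1\wedge\eta_2\rangle=1/n$.

Weitzenböck's inequality says that the squared sides of a triangle add up to at least $4\sqrt3$ times its area. For every matrix $U$ of determinant one, it gives $\operatorname{tr}(UDU^{\mathsf T})\ge2/(\sqrt3\,n)$. Taking the infimum over $U$,

$$\sqrt{\det D}\ge\frac1{\sqrt3\,n}.\tag{13}$$

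In particular $D$ is invertible.

Let $\mathcal B$ be the unit ball of $\|\cdot\|$, with area $|\mathcal B|$. We claim that $C\ge2n|\mathcal B|$. Take a bounded convex set $\mathcal B'$ on which $\|\cdot\|\le1-\gamma$. By the ergodic theorem, $R\mathcal B'$ contains $(n|\mathcal B'|+o(1))R^2$ cells. By (6), (7) and the integrability of the number of cells in a unit square, the expected number of these lying farther than $(1-\gamma/2)R$ from $v_0$ is $o(R^2)$. Thus $V(R)\ge(n|\mathcal B'|-o(1))R^2$ with probability tending to one, and Fatou's lemma gives the claim.

Denote by an overline the mean over unit vectors $u$. If $|\mathcal B|<\infty$, then Cauchy–Schwarz and the polar formula for the area of $D^{-1/2}\mathcal B$ give

$$\kappa=2\,\overline{\|D^{1/2}u\|^2}\;\ge\;\frac{2}{\overline{\|D^{1/2}u\|^{-2}}}=\frac{2\pi\sqrt{\det D}}{|\mathcal B|}\;\ge\;\frac{4\pi}{\sqrt3\,C}.$$

If $|\mathcal B|=\infty$, then $C=\infty$. This proves the lower bound in (4).

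For the honeycomb, $C=6$ and the bound is $1.209$, within one percent of the exact value. For the slope $C\approx9$ quoted in [1] for disordered froths, it is about $0.81$.

---

For the upper bound we use the freedom to add a circulation around each triangle. Put $\xi=D^{-1/2}\eta$, so that $\langle\xi\xi^{\mathsf T}\rangle=I$. For a fixed vector $u$, the current $a=u\cdot\xi$ has $\langle a\delta\rangle=D^{1/2}u$.

Let $m(x,y)$ be the middle value among $a_1,a_2,a_3$ on the triangle to the left of $xy$, and set

$$\theta(x,y)=\tfrac12\big[a(x,y)-m(x,y)\big]-\tfrac12\big[a(y,x)-m(y,x)\big].$$

This differs from $a$ by circulations around triangles, so it is a current. It has the same flux as $a$, because $\delta_1+\delta_2+\delta_3=0$. Furthermore

$$\langle|\theta|\rangle\le\langle|a_1-m|\rangle=\tfrac13\big\langle\max_ia_i-\min_ia_i\big\rangle=\tfrac12\langle|a_2-a_3|\rangle .$$

Introduce the vectors $b_i=(\xi_{i+1}-\xi_{i+2})/\sqrt6$, which are proportional to the medians of the deformed triangle. They satisfy $b_1+b_2+b_3=0$ and $\sum_i b_ib_i^{\mathsf T}=\frac12\sum_i\xi_i\xi_i^{\mathsf T}$, so that $\langle b_1b_1^{\mathsf T}\rangle=\frac12I$. Eq. (9) becomes

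$$\|D^{1/2}u\|\le\sqrt{3/2}\;\langle|u\cdot b_1|\rangle .\tag{14}$$

In complex notation write $b_i=l_iw_i$, with $l_i\ge0$ and $|w_i|=1$ (take $w_i=1$ if $l_i=0$). Put $m_k=\langle l_1w_1^{2k}\rangle$. From the expansion

$$|\cos\phi|=\frac2\pi\sum_{k\in\mathbb Z}\frac{(-1)^{k+1}}{4k^2-1}e^{2ik\phi},$$

Parseval's identity and (12), we obtain

$$\kappa\le\frac{12}{\pi^2}\Big[m_0^2+2\sum_{k\ge1}\frac{|m_k|^2}{(4k^2-1)^2}\Big].\tag{15}$$

In the honeycomb with unit spacing, $D=\frac12I$, and $\mathcal B$ is the regular hexagon with inradius $\sqrt3/2$. Hence

$$\kappa=\frac43\cdot\frac6\pi\int_0^{\pi/6}\cos^2\phi\,d\phi=\kappa_6 .$$

In this case (14) and (15) are equalities, with $|m_k|=1$ when $3$ divides $k$ and $m_k=0$ otherwise.

In a general froth $|m_k|\le m_0$. So the terms of (15) with $3\mid k$, including $k=0$, contribute at most $m_0^2\kappa_6$. Since $\langle l_1^2\rangle=1$, the loss in these terms is measured by

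$$\Delta=1-m_0^2=\langle(l_1-m_0)^2\rangle .$$

We show that the other terms cannot make up for this loss.

For $k=1$, the relation $\langle b_1b_1^{\mathsf T}\rangle=\frac12I$ gives $\langle l_1^2w_1^2\rangle=0$. Therefore

$$|m_1|^2=\big|\langle l_1(1-m_0l_1)w_1^2\rangle\big|^2\le\langle(1-m_0l_1)^2\rangle=\Delta .\tag{16}$$

For the higher harmonics we use the fact that the three medians close up. In a single triangle put

$$\bar l=\tfrac13\sum_i l_i,\qquad s^2=\tfrac13\sum_i(l_i-\bar l)^2,\qquad \nu_p=\tfrac13\sum_i l_iw_i^{\,p}.$$

Then $\nu_{1}=\nu_{-1}=0$, $|\nu_p|\le\bar l$ and $m_k=\langle\nu_{2k}\rangle$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $w_i$. They satisfy $|\sigma_2|=|\sigma_1|$ and $|\sigma_3|=1$, and

$$\nu_{p+3}=\sigma_1\nu_{p+2}-\sigma_2\nu_{p+1}+\sigma_3\nu_p .$$

Three real numbers with sum zero have $\sum|x_i|=2\max|x_i|$ and $\max x_i^2\le\frac23\sum x_i^2$. Consequently

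$$\bar l\,|\sigma_1|=\Big|\sum_i(\bar l-l_i)w_i\Big|\le\sum_i|l_i-\bar l|\le\sqrt8\,s .$$

The recurrence now gives

$$|\nu_2|\le\sqrt8\,s,\qquad|\nu_4|\le2\sqrt8\,s,\qquad|\nu_{p+3}|\le|\nu_p|+2\sqrt8\,s .$$

By induction, $|\nu_p|\le\frac13(2p-1)\sqrt8\,s$ for all $p\ge1$ not divisible by 3. Since $\langle s\rangle^2\le\langle s^2\rangle\le\Delta$ and $(4k-1)/(4k^2-1)\le1/k$, we get

$$|m_2|^2\le32\Delta,\qquad\frac{|m_k|^2}{(4k^2-1)^2}\le\frac{8\Delta}{9k^2}\quad(3\nmid k).\tag{17}$$

We have $\sum_{3\nmid k}k^{-2}=4\pi^2/27$. By (16) and (17), the terms with $3\nmid k$ add to the bracket in (15) at most

$$\Big[\frac29+\frac{64}{225}+\frac{16}9\Big(\frac{4\pi^2}{27}-\frac54\Big)\Big]\Delta=(0.8838\ldots)\,\Delta\le\frac89\,\Delta .$$

Hence

$$\kappa\le(1-\Delta)\kappa_6+\frac{32}{3\pi^2}\,\Delta\le\kappa_6-\frac2{15}\,\Delta .\tag{18}$$

The same argument bounds the mean displacement. By (14), $\lim\langle r_t\rangle/\sqrt t\le\sqrt{3(1-\Delta)/\pi}$, with equality for the honeycomb.

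---

It remains to show that topological disorder forces $\Delta>0$. The reason is that a cell with fewer than six sides cannot be in equilibrium among equilateral triangles.

Let $x$ have neighbours $y_1,\dots,y_k$ in cyclic order, with $k\le5$, and put

$$P=\sum_i|\xi(x,y_i)|^2,\qquad P'=\sum_i|\xi(y_i,y_{i+1})|^2 .$$

The vectors $\xi(x,y_i)$ sum to zero, and their successive differences are the vectors $\xi(y_i,y_{i+1})$. The discrete Wirtinger inequality therefore gives $P'\ge\lambda P$, with $\lambda=4\sin^2(\pi/k)$.

The $k$ triangles at $x$ carry $3k$ lengths $l$. Let $A$ be the root mean square of the $k$ lengths that belong to medians through $x$, and $B$ that of the other $2k$. The formula for the length of a median gives

$$6kA^2=4P-P',\qquad 6kB^2=P+2P'.$$

Thus $A\le\gamma B$, where $\gamma^2=(4-\lambda)/(1+2\lambda)$. It follows that

$$(1-\gamma)m_0\le(m_0-A)+\gamma(B-m_0).$$

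Summing over the $3k$ lengths and using Cauchy–Schwarz,

$$\sum(l-m_0)^2\ge k(A-m_0)^2+2k(B-m_0)^2\ge\frac{k(1-\gamma)^2}{1+\gamma^2/2}\,m_0^2\ge\frac{6-k}{10}\,m_0^2 .\tag{19}$$

For the last step, the coefficient of $m_0^2$ exceeds $1.08$, $0.45$ and $0.102$ for $k=3,4,5$ respectively.

Now average over all cells. A cell lies in six triangles on average, so the left side of (19) has mean $18\Delta$. Because $e(x)$ has mean $6$, the mean of $\max(6-e(x),0)$ is $\mu/2$. In particular $\mu\le6$. Therefore $18\Delta\ge(1-\Delta)\mu/20$, which gives $\Delta\ge\mu/366$. With (18), this proves the upper bound in (4).

If $\kappa=\kappa_6$, then $\mu=0$ and all cells are hexagons. A triangulation of the plane with all degrees equal to six is isomorphic to the triangular lattice, so the froth is the honeycomb. The converse holds because $r_t$ depends only on the graph. In particular, the Poisson–Voronoi froth has a strictly smaller coefficient than the honeycomb.

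The linear dependence on $\mu$ in (4) is the correct order. Insert three-sided cells periodically at some vertices of the honeycomb, with $\epsilon$ new cells per old cell. Distances between old cells are unchanged, and $\mu=6\epsilon/(1+\epsilon)$. Keeping only the old edges in (10) gives $D\ge I/[2(1+\epsilon)]$. Hence $\kappa\ge\kappa_6(1-\mu/6)$ for these froths.

---

In arbitrary dimension, the comparison is with the hypercubic lattice, for which $\kappa=1+2(d-1)/\pi$. The estimate that follows is of the same type as Ball's inequalities for isotropic measures [14].

Put $\xi=D^{-1/2}\eta$, with the inverse taken on the range of $D$. Then $\langle\xi\xi^{\mathsf T}\rangle\le I$, and (9) gives $\|D^{1/2}u\|\le\langle|u\cdot\xi|\rangle$.

Let $\xi'$ be an independent copy of $\xi$, and let $c$ be the cosine of the angle between them. The Gaussian average of $|g\cdot\xi|\,|g\cdot\xi'|$ is $|\xi||\xi'|F(c)$, where

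$$F(c)=\frac2\pi\big(\sqrt{1-c^2}+c\arcsin c\big)\le\frac2\pi+\Big(1-\frac2\pi\Big)c^2 .$$

The inequality holds because $F$ is a power series in $c^2$ with positive coefficients and $F(1)=1$. It is strict unless $c\in\{0,\pm1\}$.

With $H=\langle\xi\xi^{\mathsf T}/|\xi|\rangle$, where $\xi=0$ contributes zero, we obtain

$$\kappa\le\frac2\pi\langle|\xi|\rangle^2+\Big(1-\frac2\pi\Big)\operatorname{tr}H^2 .$$

Here $\langle|\xi|\rangle^2\le d$. Also

$$\operatorname{tr}H^2=\big\langle\xi\cdot H\xi/|\xi|\big\rangle\le\langle|H\xi|\rangle\le(\operatorname{tr}H^2)^{1/2},$$

so $\operatorname{tr}H^2\le1$. Thus $\kappa\le1+2(d-1)/\pi$.

Equality would require all values of $\xi$ to have length $\sqrt d$ and to be pairwise parallel or orthogonal. Three such vectors cannot sum to zero, whereas $\xi$ sums to zero around every triangle. This proves (5). For $d=3$ the bound is $2.273\ldots$, which the coefficient in (1) exceeds once $f\ge25$.

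---

In $3d$ the bound can be approached, because a single tetrahedron can be subdivided so as to carry a complete bipartite graph. We place one such tetrahedron along each edge of the cubic lattice, and then remove all shortcuts.

For $z\in\mathbb Z^3$, let $p_i\in\{0,1\}$ be the parity of $z_i$. Define a vector $a_z$ by

$$a_{z,i}=(-1)^{z_i}(4+p_{i+1}-p_{i+2}),$$

with indices modulo 3. The absolute values of its components add up to $12$. Let $S_z$ be the segment of length $2\epsilon$ centred at $z$ and parallel to $a_z$.

Consider a neighbour $z'=z+\mathbf e_i$, and let $k,l$ be the other two indices. From $a_z$ to $a_{z'}$ the $i$-th component changes sign. The other two keep their signs, while their absolute values change by $+1$ and $-1$. Hence $a_z,a_{z'},\mathbf e_i$ are linearly independent, and $S_z,S_{z'}$ are opposite edges of a tetrahedron $T_{zz'}$.

The point

$$o=z+\tfrac12\mathbf e_i-\frac{a_{z,i}}{2(12-|a_{z,i}|)}\big((-1)^{z_k}\mathbf e_k+(-1)^{z_l}\mathbf e_l\big)$$

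satisfies $(o-z)\cdot a_z=(o-z')\cdot a_{z'}=0$ and $|o-z|=|o-z'|$. It is therefore the circumcentre of $T_{zz'}$. Its transverse offsets are at most $5/14<1/2$, so $z$ and $z'$ are its only nearest lattice points.

For small $\epsilon$, every $T_{zz'}$ is thus a Delaunay tetrahedron of the set of endpoints of the segments. Subdivide the non-simplicial polytopes of the Delaunay complex from their barycentres, in order of increasing dimension. The result is a $2\mathbb Z^3$-periodic triangulation that contains all the $T_{zz'}$ and whose simplices have diameter less than $2$.

Next fix $1<q\le2$ and measure edges in the $\ell_q$ norm. The edges of the $T_{zz'}$ are shorter than $1+4\epsilon$. As long as some edge is longer than $1+4\epsilon$, bisect a longest edge and its translates, together with the simplices containing them.

The new edges are halves of the bisected edge or medians drawn to it. By uniform convexity of $\ell_q$, they are shorter than the bisected edge by a fixed factor. The process therefore stops, and it leaves the $T_{zz'}$ intact. For small $\epsilon$, these are now the only tetrahedra that contain two of the segments.

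Finally cut each $S_z$ into $M$ equal parts, subdividing the simplices that contain it. No edge becomes longer than $1+4\epsilon$, so

$$\|v\|\ge|v|_q/(1+4\epsilon).$$

Each $T_{zz'}$ now carries $(M+1)^2$ edges joining $S_z$ to $S_{z'}$. All other edges number $O(M)$ per period.

Over the joining edges in direction $\mathbf e_i$, the mean of $u\cdot\delta-\nabla\varphi$ is $u_i$ for every periodic $\varphi$. Jensen's inequality in (10) gives $D\ge(1-O(1/M))\,I/3$. By (12),

$$\kappa\ge\frac{1-O(1/M)}{3(1+4\epsilon)^2}\;\mathbb E|g|_q^2 .$$

Let $M\to\infty$, and then $\epsilon\to0$ and $q\to1$. The right side tends to $\frac13\mathbb E|g|_1^2=1+4/\pi$, which completes the proof of the theorem.

These three-dimensional examples are triangulations, and we do not claim that their dual cells can be made convex. The upper bounds hold whether or not the cells are convex. Curved froths are not covered by the present argument.
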